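\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Steady states determine $L^1$-dissipative solvers]
{Steady states determine $L^1$-dissipative solvers for scalar
conservation laws with measurable flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a theory of $L^1$-dissipative solvers for
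\begin{equation}\tag{CL}
u_t+\Div f(x,u)=0,\qquad x\in\R^d,\quad 0\le u\le 1,
\end{equation}
where $d$ is arbitrary and $f$ is Lipschitz in $u$ but only measurable in
$x$. We first show that every continuous, order-preserving, conservative
semigroup with finite speed of propagation that fixes $0$ and $1$ solves
exactly one equation of this form. Assuming that $f(x,\cdot)$ is not constant
on any interval, we then prove that such a semigroup is determined by its
local steady states. More precisely, solvers are in one-to-one correspondence
with maximal, full and complete $L^1$-dissipative families of steady states
(``germs''), and the entropy inequalities associated with such a germ select
a unique solution, even among measure-valued ones. No interface, trace, $BV$
bound or genuine nonlinearity is assumed. In one dimension we show that
completeness is automatic. In two dimensions we obtain well-posedness for a
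class of equations whose coefficient is merely continuous. The proofs rest on
a scheme that stores all the mass on generic hyperplanes and is stationary
between them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$L^1$-dissipativity for rough fluxes}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:CL}
u_t+\Div f(x,u)=0,\qquad u|_{t=0}=u_0\in X:=L^\infty(\R^d;[0,1]).
\end{equation}
By a \emph{flux} we mean a map $f:\R^d\times[0,1]\to\R^d$, measurable in $x$,
such that for some $L>0$
\begin{equation}\label{eq:flux}
|f(x,u)-f(x,v)|\le L|u-v|,\qquad f(x,0)=0,\qquad \Div f(x,1)=0 .
\end{equation}
The last two conditions make $0$ and $1$ stationary solutions. Put
$q(x,u,v)=\sign(u-v)(f(x,u)-f(x,v))$. Two functions $u,v$ satisfy the
\emph{Kato inequality} on an open set if, in the sense of distributions there,
\begin{equation}\label{eq:Kato}
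|u-v|_t+\Div q(x,u,v)\le0 .
\end{equation}

\begin{defi}\label{def:solver}
An $L^1$-dissipative solver (a solver, for short) for the flux $f$ is a
semigroup $(S_t)_{t\ge0}$ on $X$ which fixes $0$ and $1$, whose trajectories
belong to $C([0,\infty);L^1_\loc)$, and any two of whose trajectories satisfy
\eqref{eq:Kato} on $(0,\infty)\times\R^d$.
\end{defi}

Taking $v=0$ and $v=1$ shows that the trajectories are weak solutions. For
smooth $f$, the entropy solutions of Kruzhkov \cite{Kr} form a solver. For
discontinuous $f$, several solvers may be of physical interest. Andreianov,
Karlsen and Risebro \cite{AKR} studied the case of one dimension and one
jump. They proposed that choosing a solver amounts to choosing a family of
stationary solutions, called a germ, and they built a well-posedness theory
on this principle. For strictly concave fluxes on the two sides,
Cardaliaguet \cite{Ca} proved that every scale-invariant contractive
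semigroup that is Kruzhkov's away from the jump arises in this way.

Extensions have followed two lines. The first keeps the interface. It covers
piecewise smooth multi-dimensional fluxes \cite{AM,Mi}, genuinely nonlinear
$SBV$ fluxes \cite{CDDG}, and $BV$ solutions for fluxes whose divergence is a
measure without Cantor part \cite{CD}. These works impose a condition on the
traces of the solution on a rectifiable set. The second line allows rough
dependence on $x$ but prescribes the structure in $u$: the flux is monotone
or unimodal in one dimension \cite{BJ,AP,GJT}, or has the form
$g(\beta(x,u))$ \cite{Pa1}. We also mention the existence theorem of Panov
\cite{Pa2} for nondegenerate fluxes with measure divergence, and the
one-dimensional vanishing viscosity theory of Bressan, Guerra and Shen
\cite{BGS} for regulated fluxes.

We prove that the principle of \cite{AKR} holds in every dimension, with
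neither interfaces nor structure. Beyond \eqref{eq:flux} we assume only that
\begin{equation}\tag{ND}\label{eq:ND}
\text{for a.e.\ $x$, the map $f(x,\cdot)$ is not constant on any interval.}
\end{equation}
This is much weaker than genuine nonlinearity. For example, it holds for
$f=b(x)u$ when $b\ne0$ a.e., and it does not imply compactness.

\subsection{Germs of steady states and main results}

A germ will be a family $\G$ of stationary solutions, each defined on its own
open set. It is \emph{$L^1$-dissipative} ($L^1D$) if its members satisfy
\eqref{eq:Kato} pairwise, \emph{full} if their values are dense in $[0,1]$ at
almost every point, and \emph{complete} if it contains a solution of the
stationary Dirichlet problem in almost every slab. A \emph{$\G$-entropy
solution} is a function that satisfies the Kato inequality against every
member of $\G$. Our results are the following.

\begin{enumerate}
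\item Solvers are exactly the continuous, order-preserving, conservative
semigroups with finite speed of propagation that fix $0$ and $1$. The
semigroup determines the flux (Theorem \ref{th:flux}).
\item Under \eqref{eq:ND}, for every full and complete $L^1D$ germ and every
$u_0\in X$ there is exactly one $\G$-entropy solution. It is also the only
measure-valued one, and these solutions form a solver (Theorem \ref{th:wp}).
\item Under \eqref{eq:ND}, the steady states of any solver form a maximal,
full and complete $L^1D$ germ. This gives a bijection between solvers and such
germs (Theorem \ref{th:bij}).
\item If $d=1$ and \eqref{eq:ND} holds, every maximal full $L^1D$ germ is
complete (Theorem \ref{th:1d}).
\item The equation $u_t+\beta(u)_{x_1}+(K(x)g(\beta(u)))_{x_2}=0$, with
$\beta$ increasing and $g$ strictly concave, is well posed for a coefficient
$K$ that is only uniformly continuous, bounded and nonzero a.e.\ (Theorem
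\ref{th:2d}).
\end{enumerate}

Statements (2) and (3) are the core of the paper. They say that the whole
question of well-posedness for \eqref{eq:CL} is a question about the equation
$\Div f(x,k)=0$.

\subsection{Storing the mass on generic hyperplanes}

Doubling of the space variable is not available for a measurable flux. We
approximate \eqref{eq:CL} by
\[
\sigma\,u_t+\Div f(x,u)=0,
\]
where $\sigma$ is an approximation of Lebesgue measure carried by parallel
hyperplanes. Between the hyperplanes the approximate solution is a member of
$\G$ at each time. There it satisfies the Kato inequality with any
$\G$-entropy solution $v$, by definition. We choose the hyperplanes
\emph{after} $v$ is given, at Lebesgue points of $v$. Then $v$ has strong
traces on them, and only the time variable has to be doubled. Condition
\eqref{eq:ND} forces the values stored on the hyperplanes to have the same
limit as the values between them.

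Several ingredients have precedents. Statement (3) is a nonlinear counterpart
of the theorem of Blumenthal, Getoor and McKean \cite{BGM} that hitting
distributions determine a Markov process up to a time change. Statement (1) is
in the spirit of the axiomatic derivation of equations from monotone
semigroups in \cite{AGLM}. Well-balanced schemes \cite{GL} concentrate a
source term on cell boundaries, whereas we concentrate the accumulation term.
Doubling in time alone was used by Otto \cite{Ot2}. We use measure-valued
solutions \cite{DP} in the form of processes \cite{EGH}, and the boundary
condition of \cite{BLN} in the weak form of \cite{Sz,Ot1}. The application
(5) uses Hamilton--Jacobi equations in the way \cite{BGS} does.

\subsection{Outline of the paper}

Section \ref{sec:pre} collects facts on processes, generic hyperplanes and
weak traces. Section \ref{sec:flux} constructs the flux of a semigroup.
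Section \ref{sec:germ} passes from a germ to a solver, and Section
\ref{sec:solver} from a solver to its germ. Section \ref{sec:ex} contains the
results in one and two dimensions.

\section{Preliminaries}\label{sec:pre}

\subsection{Entropy fluxes and processes}

We write $x=(x_1,x')$ and set
\[
q^+(x,u,v)=f(x,u\vee v)-f(x,v),\qquad q^-(x,u,v)=q^+(x,v,u).
\]
Then $q=q^++q^-$, $q^+-q^-=f(x,u)-f(x,v)$ and $|q^\pm|\le L(u-v)^\pm$. The
functions $q,q^\pm$ are $L$-Lipschitz in $u$ and in $v$. For weak solutions,
\eqref{eq:Kato} is equivalent to the same inequality for $(u-v)^\pm$ and
$q^\pm$. The usual choice of test function \cite{Kr} then gives
\begin{equation}\label{eq:cone}
\int_{B(x,r)}(u-v)^\pm(t)\le\int_{B(x,r+Lt)}(u-v)^\pm(0),
\end{equation}
provided \eqref{eq:Kato} holds over the larger ball and the initial values
are attained strongly.

A \emph{process} is a measurable function with values in $[0,1]$ that depends
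on an extra variable $\alpha\in(0,1)$. Brackets $\av{\cdot}$ denote
integration in $\alpha$, with independent variables for different processes.
We recall the following fact \cite{DP,EGH}. Any sequence of measurable
functions $u_m$ with values in $[0,1]$ has a subsequence and a limit process
$u$, nondecreasing in $\alpha$, such that
$\int\Phi(y,u_m(y))\,dy\to\int\av{\Phi(y,u(y))}dy$ for every Carath\'eodory
function $\Phi$ with $\sup_\xi|\Phi(\cdot,\xi)|\in L^1$. If $u$ does not
depend on $\alpha$, the convergence is strong in $L^1_\loc$.

Assume \eqref{eq:ND}. For a.e.\ $x$ and every interval with rational
endpoints, $e\cdot f(x,\cdot)$ is nonconstant on that interval for a.e.\ unit
vector $e$. By Fubini's theorem we may therefore rotate the coordinates so
that
\begin{equation}\label{eq:ND1}
\text{for a.e.\ $x$, the component $f_1(x,\cdot)$ is not constant on any
interval.}
\end{equation}
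Whenever \eqref{eq:ND} is assumed, such coordinates are fixed.

\begin{lem}\label{lem:law}
Let $x$ be as in \eqref{eq:ND1}, and let $\mu,\hat\mu:(0,1)\to[0,1]$ be
measurable. If $\av{q_1^+(x,\mu,\kappa)}=\av{q_1^+(x,\hat\mu,\kappa)}$ for all
$\kappa\ge\kappa_0$, then $|\{\mu>\xi\}|=|\{\hat\mu>\xi\}|$ for all
$\xi\ge\kappa_0$. The symmetric statement holds for $q_1^-$.
\end{lem}

\begin{proof}
We have $\av{q_1^+(x,\mu,\kappa)}=\int_\kappa^1\partial_\xi f_1(x,\xi)\,
|\{\mu>\xi\}|\,d\xi$. So the two distribution functions agree at almost every
$\xi>\kappa_0$ with $\partial_\xi f_1\neq0$. These points are dense, and the
distribution functions are right-continuous.
\end{proof}

\subsection{Generic hyperplanes}

Let $h$ be a bounded Borel map from $\R^d$ to a separable Banach space $E$.
The hyperplane $\{x_1=a\}$ is \emph{regular} for $h$ if $a$ is a Lebesgue
point of $x_1\mapsto h(x_1,\cdot)\in L^1_\loc(\R^{d-1};E)$. This is the case
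for a.e.\ $a$. We regard $f$ as a map with values in $C([0,1];\R^d)$, and a
time-dependent process as a map with values in $L^1(e^{-t}dt\,d\alpha)$.
Functions defined on subsets are extended by zero.

For an interval $I=(a,b)$ we call $R_I=I\times\R^{d-1}$ a \emph{slab}. A
\emph{mesh} of size $\eta$ and shift $\vartheta\in(0,1)$ consists of the
\emph{walls} $\{x_1=a_j\}$, where $a_j=(j+\vartheta)\eta$ and $j\in\mathbb Z$,
and of the slabs $R_j$ over $(a_j,a_{j+1})$. Let $\Sigma$ be the union of the
walls. Put $\sigma=\eta\,\mathcal H^{d-1}|_\Sigma$, and $\Pi x=(a_{j+1},x')$
for $x\in R_j$. Thus $\int\phi\,d\sigma=\int\phi\circ\Pi\,dx$.

\begin{lem}\label{lem:mesh}
Let countably many maps $h$ as above and a null set of pairs $(a,b)$ be
given. There is a sequence of meshes with $\eta\to0$ such that all walls are
regular for each $h$, no pair $(a_j,a_{j+1})$ lies in the null set, and
$h\circ\Pi\to h$ in $L^1_\loc$ for each $h$.
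\end{lem}

\begin{proof}
The first two properties hold for a.e.\ $(\eta,\vartheta)$. For a ball $B$,
the mean over $\vartheta$ of $\|h\circ\Pi-h\|_{L^1(B)}$ equals
$\eta^{-1}\int_0^\eta\|h(\cdot+re_1)-h\|_{L^1(B)}\,dr$, which tends to zero.
Apply Chebyshev's inequality to a convergent weighted sum of these quantities
over all $h$ and an exhausting sequence of balls.
\end{proof}

\subsection{Weak traces and boundary values}

Let $z$ be a function or a process on a slab $R$. Let $\nu=\pm1$ be the first
component of the outer normal. For $y\in\partial R$, $\kappa\in[0,1]$ and
small $\delta>0$, put
\[
T_\delta^\pm(y,\kappa)=\frac1\delta\int_0^\delta
\nu\av{q_1^\pm(x,z(x),\kappa)}\Big|_{x=y-s\nu e_1}\,ds .
\]
These functions are bounded and $L$-Lipschitz in $\kappa$. Hence any sequence
$\delta\to0$ has a subsequence along which $T^\pm_\delta(\cdot,\kappa)$
converges weakly-$\star$, for every $\kappa$, to some $T^\pm(\cdot,\kappa)$
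that is $L$-Lipschitz in $\kappa$. We call $T^\pm$ a \emph{weak trace} of $z$
and write $T=T^++T^-$. By approximation with simple functions, the
convergence persists when $\kappa$ is a measurable function of $y$.

Let $\omega_\delta=\min\{1,\dist(\cdot,\partial R)/\delta\}$. If $\partial R$
is regular for a function $h$ with values in $[0,1]$, then along the same
subsequence
\begin{equation}\label{eq:trace}
-\int_R\psi\av{q^\pm(x,z,h)}\cdot\nabla\omega_\delta\,dx\ \longrightarrow\
\int_{\partial R}\psi\,T^\pm(y,h(y))\,dy
\end{equation}
for every test function $\psi$. If $\partial R$ is regular for $f$, then
\begin{equation}\label{eq:alg}
\begin{gathered}
T^-(y,0)=T^+(y,1)=0,\\
T^+(y,\kappa)-T^-(y,\kappa)+\nu f_1(y,\kappa)\ \text{ does not depend on }\kappa .
\end{gathered}
\end{equation}
The same definitions and formulas apply when $z$ or $h$ depends on further
variables, such as $t$.

\begin{defi}\label{def:bc}
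We say that $z$ takes the boundary value $p:\partial R\to[0,1]$ if it has a
weak trace such that
\begin{equation}\label{eq:bc}
T^\pm(y,\kappa)\ge-L(p(y)-\kappa)^\pm\qquad\text{for a.e.\ $y$ and all $\kappa$.}
\end{equation}
Equivalently, $T^+\ge0$ for $\kappa\ge p(y)$ and $T^-\ge0$ for $\kappa\le p(y)$.
\end{defi}

\section{The flux of a monotone semigroup}\label{sec:flux}

The next result shows that measurable fluxes are the natural setting for
solvers. It does not use \eqref{eq:ND}.

\begin{theo}\label{th:flux}
A semigroup $(S_t)$ on $X$ is a solver for some flux if and only if it has
the following properties.
\begin{itemize}
\item[(S1)] It fixes $0$ and $1$, and its trajectories are continuous in
$L^1_\loc$.
\item[(S2)] If $u\le v$, then $S_tu\le S_tv$.
\item[(S3)] There is $c>0$ such that $u=v$ on $B(x,r+ct)$ implies $S_tu=S_tv$
on $B(x,r)$.
\item[(S4)] If $u-v$ has compact support, then $\int(S_tu-S_tv)=\int(u-v)$.
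\end{itemize}
The flux is then unique.
\end{theo}

\begin{proof}
A solver satisfies (S1)--(S4), by \eqref{eq:cone} and the weak formulation.
Conversely, assume (S1)--(S4). As in \cite{CT}, we first obtain
\begin{equation}\label{eq:cone2}
\int_{B(x,r)}(S_tu-S_tv)^+\le\int_{B(x,r+ct)}(u-v)^+ .
\end{equation}
Indeed, let $w=u\vee v$ on the larger ball and $w=v$ elsewhere. By (S2) and
(S3) the left-hand side is at most $\int(S_tw-S_tv)$, and (S4) applies.

Fix $h\in(0,1)$ and enumerate the cubes $K_1,K_2,\dots$ of a grid of side
$h$, with centres $x_j$. For $u\in X$ put $u^j=u\one_{K_1\cup\dots\cup K_j}$,
$u^0=0$, and
\[
w_j(u)=S_hu^j-S_hu^{j-1}-u\one_{K_j}.
\]
Below, $C$ denotes constants depending on $c$ and $d$. The function $w_j(u)$
is bounded by $2$, has integral zero, and vanishes outside $B(x_j,Ch)$.
Moreover, $\sum_jw_j(u)=S_hu-u$. By \eqref{eq:cone2},
\begin{equation}\label{eq:wj}
\|w_j(u)-w_j(v)\|_{L^1}\le3\|u-v\|_{L^1(B(x_j,Ch))}.
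\end{equation}
For a constant $\kappa$ and $x\in K_j$, define
\[
f_h(x,\kappa)=h^{-d-1}\int(y-x_j)\,w_j(\kappa)(y)\,dy .
\]
Then $f_h(x,0)=0$, and $f_h$ is $C$-Lipschitz in $\kappa$. Along a sequence
$h\to0$, therefore, $f_h(\cdot,\kappa)$ converges weakly-$\star$ for every
$\kappa$ to some $f(\cdot,\kappa)$ with the same two properties. It follows
that $f_h(\cdot,u)\rightharpoonup f(\cdot,u)$ for every $u\in X$.

Let $\phi\in C_c^\infty$. By Taylor's formula,
\[
\frac1h\int\phi\,(S_hu-u)=\frac1h\sum_j\nabla\phi(x_j)\cdot
\int(y-x_j)w_j(u)\,dy+O(h).
\]
Apply \eqref{eq:wj} with $v$ equal to the constant $u(x)$, and average over
$x\in K_j$. This shows that the right-hand side differs from
$\int\nabla\phi\cdot f_h(x,u(x))\,dx$ by at most a multiple of
$h+\sup_{|y|\le Ch}\|u(\cdot+y)-u\|_{L^1(B)}$, for a fixed ball $B$. Hence,
along our sequence,
\begin{equation}\label{eq:gen}
\frac1h\int\phi\,(S_hu-u)\ \longrightarrow\ \int\nabla\phi\cdot f(x,u),
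\end{equation}
and the left-hand side is bounded uniformly in $h$ and $u$. The choice $u=1$
gives $\Div f(x,1)=0$.

Let $u,v$ be trajectories, and put $w=u(t)\vee v(t)$. By (S2),
\[
(u-v)^+(t+h)-(u-v)^+(t)\le(S_hw-w)-(S_hv(t)-v(t)).
\]
Multiply by $\phi/h\ge0$, integrate in $x$ and $t$, and use \eqref{eq:gen}.
We get $(u-v)^+_t+\Div q^+(x,u,v)\le0$. Exchanging $u$ and $v$ and adding
gives \eqref{eq:Kato}.

Finally, let $D$ be the difference of two fluxes for $S$. Letting $t\to0$ in
the weak formulations gives $\Div D(x,u_0)=0$ for all $u_0\in X$. With
$u_0=\kappa\one_E$ we get $\int_E\nabla\phi\cdot D(x,\kappa)=0$ for all $\phi$
and all measurable $E$. Thus $D=0$.
\end{proof}

\section{From germs to solvers}\label{sec:germ}

From now on $f$ is a flux satisfying \eqref{eq:ND1}.

\subsection{Definitions of germs and of $\G$-entropy solutions}

\begin{defi}\label{def:germ}
A germ is a family $\G$ of pairs $(\Omega,k)$, where $\Omega\subset\R^d$ is
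open, $k\in L^\infty(\Omega;[0,1])$ and $\Div f(x,k)=0$ in $\Omega$, which
contains $(\R^d,0)$ and $(\R^d,1)$. The germ is called
\begin{itemize}
\item[(i)] $L^1D$ if $\Div q(x,k,\hat k)\le0$ in $\Omega\cap\hat\Omega$ for
all $(\Omega,k),(\hat\Omega,\hat k)\in\G$, and maximal $L^1D$ if in addition
no larger germ is $L^1D$;
\item[(ii)] full if, for every set $E$ of positive measure and every open
interval $J\subset[0,1]$, some member of $\G$ takes values in $J$ on a subset
of $E$ of positive measure;
\item[(iii)] complete if, for a.e.\ $(a,b)$ with $a<b$ and every measurable
$p:\partial R_{(a,b)}\to[0,1]$, there is $(R_{(a,b)},z)\in\G$ that takes the
boundary value $p$.
\end{itemize}
\end{defi}

\begin{defi}\label{def:sol}
A process $u$ on $(0,\infty)\times\R^d$ is a $\G$-entropy process solution of
\eqref{eq:CL} if, for all $(\Omega,k)\in\G$ and all
$0\le\psi\in C_c^\infty([0,\infty)\times\Omega)$,
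\begin{equation}\label{eq:entropy}
\iint\av{|u-k|\,\psi_t+q(x,u,k)\cdot\nabla\psi}+\int|u_0-k|\,\psi(0,x)\ge0 .
\end{equation}
If $u$ does not depend on $\alpha$, it is a $\G$-entropy solution. A process
is a local solution on an open set $O$ if \eqref{eq:entropy} holds for the
test functions supported in $(0,\infty)\times(\Omega\cap O)$.
\end{defi}

\begin{theo}\label{th:wp}
Let $\G$ be a full and complete $L^1D$ germ.
\begin{itemize}
\item[(i)] For every $u_0\in X$ there is exactly one $\G$-entropy process
solution of \eqref{eq:CL}, and it does not depend on $\alpha$.
\item[(ii)] These solutions are the trajectories of a solver $S^\G$.
\item[(iii)] Every local solution on $O$ satisfies the Kato inequality on
$(0,\infty)\times O$ with every trajectory of $S^\G$.
\end{itemize}
\end{theo}

We shall work with a countable part of $\G$. For each ball $B$ with rational
centre and radius, choose a countable $L^1(B)$-dense subset of
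$\{k|_B:(\Omega,k)\in\G,\ B\subset\Omega\}$. Let $\G_0$ consist of all the
resulting pairs $(B,k)$, together with $(\R^d,0)$ and $(\R^d,1)$. By density
and a partition of unity, it suffices to check \eqref{eq:entropy} for members
of $\G_0$. If $\G$ is full, then
\begin{equation}\label{eq:dense}
\text{for a.e.\ $x$, the set $\{k(x):(B,k)\in\G_0,\ x\in B\}$ is dense in $[0,1]$.}
\end{equation}
Indeed, otherwise these values would miss some fixed open interval on a set
of positive measure, and by density so would the values of every member of
$\G$.

\begin{lem}\label{lem:init}
If $\G$ is full and $u$ is a $\G$-entropy process solution, then
$\av{|u(t)-u_0|}\to0$ in $L^1_\loc$ as $t\to0$ outside a null set.
\end{lem}

\begin{proof}
Let $(B,k)\in\G_0$. By \eqref{eq:entropy} and approximation, for each bounded
measurable $E\subset B$,
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int_E\av{|u(t)-k|}\le\int_E|u_0-k| .
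\]
By \eqref{eq:dense}, any ball is, up to a set of measure $\eps$, a finite
disjoint union of such sets $E_i$ on which $|u_0-k_i|\le\eps$. Sum over $i$
and let $\eps\to0$.
\end{proof}

\subsection{The scheme and its entropy inequality}

Let $\G$ be as in Theorem \ref{th:wp}. Fix $u_0\in X$ and a countable family
$\mathcal V$ of local solutions that contains $\G_0$. (Members of $\G_0$ are
local solutions because $\G$ is $L^1D$.) Take the meshes given by Lemma
\ref{lem:mesh} for $f$, $u_0$, the members of $\mathcal V$, and the null set
in the definition of completeness. Put $\lambda=1/(4L)$ and $\tau=\lambda\eta$.

We define functions $p^n:\Sigma\to[0,1]$, starting from $p^0=u_0|_\Sigma$.
Given $p^n$, choose in each slab $R_j$ a member of $\G$ with boundary value
$p^n$, together with a weak trace satisfying \eqref{eq:bc}. Let $z^n$ be the
resulting function on $\R^d$. On a wall, let $T_l^\pm$ and $T_r^\pm$ be the
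traces from the slabs on its left ($\nu=1$) and on its right ($\nu=-1$). Put
$\overline T^\pm=T_l^\pm+T_r^\pm$. By \eqref{eq:alg}, the difference
$\overline T^+-\overline T^-$ does not depend on $\kappa$. It is the net flux
into the wall, and we set
\[
p^{n+1}=p^n+\lambda\big(\overline T^+-\overline T^-\big).
\]

Let $A^\pm(\kappa)=(p^n-\kappa)^\pm+\lambda\overline T^\pm(\kappa)$. By
\eqref{eq:bc},
\begin{equation}\label{eq:A}
A^\pm(\kappa)\ge\tfrac12(p^n-\kappa)^\pm\ge0,\qquad
A^+(\kappa)-A^-(\kappa)=p^{n+1}-\kappa .
\end{equation}
Since $A^-(0)=A^+(1)=0$, we get $0\le p^{n+1}\le1$, so the construction
continues. With $D^n=\min\{A^+,A^-\}\ge0$, \eqref{eq:A} gives
\begin{equation}\label{eq:discrete}
\lambda\big(\overline T^++\overline T^-\big)(\kappa)
=|p^{n+1}-\kappa|-|p^n-\kappa|+2D^n(\kappa).
\end{equation}
For $n\tau\le t<(n+1)\tau$ we write $p(t),z(t),D(t)$ for $p^n,z^n,D^n$, and
likewise for the traces.

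\begin{lem}\label{lem:key}
Let $v=v(s,x,\alpha)\in\mathcal V$ be a local solution on $O$, and let
$\psi(t,s,x)\ge0$ be smooth with compact support in
$[0,\infty)\times(0,\infty)\times O$. Then
\begin{equation}\label{eq:key}
\begin{aligned}
&\iiint\av{|z(t)-v(s)|\psi_s+q(x,z(t),v(s))\cdot\nabla\psi}dx\,ds\,dt\\
&\quad+\iiint\av{|p(t)-v(s)|}\psi_t\,d\sigma\,ds\,dt
+\iint\av{|u_0-v(s)|}\psi(0,s,\cdot)\,d\sigma\,ds\\
&\qquad\ge\frac2\tau\iiint\av{D(t,y,v(s,y))}\psi\,d\sigma\,ds\,dt-C_\psi\tau .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Fix $t$. In the slab $R_j$ the function $z(t)$ belongs to $\G$, so we may use
it as $k$ in \eqref{eq:entropy} for $v$, with test function
$\psi\omega_\delta$. The walls are regular for $v$, so \eqref{eq:trace}
applies as $\delta\to0$. Sum over $j$ and use \eqref{eq:discrete}, recalling
that $1/\lambda=\eta/\tau$. This gives
\begin{align*}
&\iint\av{|z(t)-v|\psi_s+q(x,z(t),v)\cdot\nabla\psi}dx\,ds\\
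&\qquad\ge\int\!\!\int_\Sigma\psi\av{(\overline T^++\overline T^-)(t,y,v)}dy\,ds\\
&\qquad=\frac1\tau\iint\psi\av{|p(t+\tau)-v|-|p(t)-v|+2D(t,y,v)}d\sigma\,ds .
\end{align*}
Now integrate in $t$ and move the difference quotient onto $\psi$.
\end{proof}

\subsection{Passage to the limit}

Along a subsequence of meshes, $z$ and $p\circ\Pi$ converge to processes $u$
and $\hat u$ on $(0,\infty)\times\R^d$, both nondecreasing in $\alpha$.

\begin{lem}\label{lem:same}
We have $u=\hat u$.
\end{lem}

\begin{proof}
\emph{Step 1: the dissipation vanishes.} Take $v=k$ in \eqref{eq:key}, where
$(B,k)\in\G_0$. The left-hand side is bounded. Hence $D(t,\Pi x,k(\Pi x))\to0$
in $L^1_\loc([0,\infty)\times B)$. The function $D$ is bounded and
$2$-Lipschitz in $\kappa$, and $k\circ\Pi\to k$, so the same is true of
$D(t,\Pi x,k(x))$. By \eqref{eq:dense}, finitely many members of $\G_0$ have
$\eps$-dense values on a given ball, outside a set of measure $\eps$.
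Therefore
\begin{equation}\label{eq:eps}
m(t,\Pi x)\to0\ \text{ in }L^1_\loc,\qquad\text{where }
m(t,y):=\sup_\kappa D(t,y,\kappa).
\end{equation}

\emph{Step 2: the traces are close to the fluxes of $p$.} Fix $(t,y)$ and let
$T^\pm$ be either $T_l^\pm$ or $T_r^\pm$, with the corresponding $\nu$. For
$\kappa\ge p$, \eqref{eq:bc} and \eqref{eq:A} give
\[
m\ge D(\kappa)\ge\min\{\lambda T^+(\kappa),(\kappa-p)/2\}.
\]
So $T^+(\kappa)\le4Lm$ when $\kappa>p+2m$. Since $T^+$ is $L$-Lipschitz and
$T^+(1)=0$, it follows that $0\le T^+(\kappa)\le6Lm$ for all $\kappa\ge p$.
In the same way $0\le T^-(\kappa)\le6Lm$ for all $\kappa\le p$. For
$\kappa\le p$, \eqref{eq:alg} gives
\[
T^+(\kappa)=\nu\big(f_1(y,p)-f_1(y,\kappa)\big)+T^+(p)+T^-(\kappa)-T^-(p).
\]
Altogether,
\begin{equation}\label{eq:close}
|T^+(t,y,\kappa)-\nu\,q_1^+(y,p,\kappa)|\le12L\,m(t,y)\qquad\text{for all }\kappa .
\end{equation}

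\emph{Step 3: comparison with the interior.} Let $(B,k)\in\G_0$ and
$0\le\psi\in C_c^\infty((0,\infty)\times B)$. In $R_j\cap B$ we have
$\Div q^+(x,z(t),k)\le0$. Test this with $(x_1-a_j)\psi\omega_\delta$ and with
$(a_{j+1}-x_1)\psi\omega_\delta$. Let $\delta\to0$, sum over $j$ and integrate
in $t$. We obtain
\begin{align*}
\iint\psi\,T_l^+(t,y,k)\,d\sigma\,dt-C\eta
&\le\iint\psi\,q_1^+(x,z,k)\,dx\,dt\\
&\le-\iint\psi\,T_r^+(t,y,k)\,d\sigma\,dt+C\eta .
\end{align*}
By \eqref{eq:eps}, \eqref{eq:close} and the convergences $f\circ\Pi\to f$,
$k\circ\Pi\to k$, both bounds tend to $\iint\psi\av{q_1^+(x,\hat u,k)}$. Hence
$\av{q_1^+(x,u,k)}=\av{q_1^+(x,\hat u,k)}$ a.e. By \eqref{eq:dense}, for
a.e.\ $(t,x)$ this holds with $k(x)$ replaced by any $\kappa$. Lemma
\ref{lem:law} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
We pass to the limit in \eqref{eq:key}, using $D\ge0$, Lemma \ref{lem:same},
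and the convergences $v\circ\Pi\to v$ and $u_0\circ\Pi\to u_0$. For every
$v\in\mathcal V$ we get
\begin{multline}\label{eq:doubled}
\iiint\av{|u(t)-v(s)|(\psi_t+\psi_s)+q(x,u(t),v(s))\cdot\nabla\psi}\\
+\iint\av{|u_0-v(s)|}\psi(0,s,x)\ge0 .
\end{multline}
Taking $v\in\G_0$ shows that $u$ is a $\G$-entropy process solution with
datum $u_0$. This proves existence. Next take
$\psi=\phi(t,x)\rho_\eps(t-s)$, where $\phi$ is supported in $\{t>0\}$ and
$\rho_\eps$ is a mollifier, and let $\eps\to0$. For every $v\in\mathcal V$,
\begin{equation}\label{eq:Katoproc}
\av{|u-v|}_t+\Div\av{q(x,u,v)}\le0\qquad\text{on }(0,\infty)\times O .
\end{equation}

Let $v$ be any $\G$-entropy process solution with datum $u_0$, and let
$\hat v$ be any local solution. Run the construction with
$\mathcal V=\G_0\cup\{v,\hat v\}$. By \eqref{eq:Katoproc}, Lemma
\ref{lem:init} and the argument for \eqref{eq:cone}, we have $\av{|u-v|}=0$
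a.e. The two processes carry independent variables $\alpha$, so neither
depends on $\alpha$, and $u=v$. Then \eqref{eq:Katoproc} for $\hat v$ is the
Kato inequality between $v$ and $\hat v$. This proves (iii). When $\hat v$ is
a second solution with datum $u_0$, it also proves (i).

For a.e.\ $h>0$, the function $u(\cdot+h)$ is a $\G$-entropy solution with
datum $u(h)$. So for a.e.\ $(t,h)$,
\[
\|u(t+h)-u(t)\|_{L^1(B(0,r))}\le\|u(h)-u_0\|_{L^1(B(0,r+Lt))}.
\]
By Lemma \ref{lem:init}, the averages of $u$ over $(t,t+h)$ converge in
$L^1_\loc$ as $h\to0$, locally uniformly in $t\ge0$. Thus $u$ has a
representative in $C([0,\infty);L^1_\loc)$ with $u(0)=u_0$. Uniqueness now
gives the semigroup property. The constants $0$ and $1$ are $\G$-entropy
solutions because $\G$ is $L^1D$. This proves (ii).
\end{proof}

Uniqueness of process solutions reduces the convergence of approximations to
a stationary problem. For vanishing viscosity this reads as follows.

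\begin{cor}\label{cor:visc}
Let $\G$ be as in Theorem \ref{th:wp}. Suppose that each $(B,k)\in\G_0$ is the
$L^1_\loc(B)$ limit, as $\eps\to0$, of solutions
$k^\eps\in H^1_\loc(B;[0,1])$ of $\Div f(x,k^\eps)=\eps\Delta k^\eps$. Let
$u^\eps\in L^2_\loc([0,\infty);H^1_\loc)$ take values in $[0,1]$ and solve
$u^\eps_t+\Div f(x,u^\eps)=\eps\Delta u^\eps$ with datum $u_0$. Then
$u^\eps\to S_t^\G u_0$ in $L^1_\loc([0,\infty)\times\R^d)$.
\end{cor}

\begin{proof}
The pair $u^\eps,k^\eps$ satisfies \eqref{eq:Kato}, up to $t=0$, with
$\eps\Delta|u^\eps-k^\eps|$ on the right-hand side; the proof in
\cite[Section 6.1]{AKR} uses only that $f$ is Lipschitz in $u$. So every
limit process of $u^\eps$ satisfies \eqref{eq:entropy}, and Theorem
\ref{th:wp}(i) applies.
\end{proof}

\section{From solvers to germs}\label{sec:solver}

\subsection{The steady states of a solver}

Let $S$ be a solver for $f$.

\begin{defi}
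A pair $(\Omega,k)$ is a steady state of $S$ if $S_t\tilde k=k$ on $B(x,r)$
whenever $B(x,r+Lt)\subset\Omega$. Here $\tilde k\in X$ is an extension of
$k$; by \eqref{eq:cone} its choice does not matter. We denote the family of
steady states by $\G(S)$.
\end{defi}

A steady state coincides with a trajectory on a small cylinder, and the
cylinder may start at any time. Hence $\G(S)$ is an $L^1D$ germ, and each of
its members satisfies the Kato inequality on $(0,\infty)\times\Omega$ with
every trajectory. Conversely, a pair $(\Omega,k)$ with the latter property is
a steady state: apply \eqref{eq:cone} to $k$ and $S_t\tilde k$.

\begin{theo}\label{th:bij}
For every solver $S$, the germ $\G(S)$ is maximal $L^1D$, full and complete,
and the trajectories of $S$ are exactly the $\G(S)$-entropy solutions. The
map $S\mapsto\G(S)$ is a bijection from the solvers for $f$ onto the maximal
$L^1D$ germs that are full and complete. Its inverse is $\G\mapsto S^\G$.
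\end{theo}

The difficulty is to produce any steady state other than $0$ and $1$, since
neither a generator nor compactness is available. Until steady states have
been constructed, we use as test functions the countable family
\[
\mathcal U=\big\{u(t)=S_{t-t_0}\kappa,\ t>t_0\ :\ t_0\ge0
\text{ and }\kappa\in[0,1]\text{ rational}\big\}.
\]
Its values are dense in $[0,1]$ at a.e.\ $(t,x)$. Indeed, by continuity of
trajectories, the function equal to $S_{t-j/N}\kappa$ for $j/N<t<(j+1)/N$
tends to $\kappa$ in $L^1_\loc$ as $N\to\infty$.

Call a slab $R$ \emph{generic} if $\partial R$ is regular for $f$ and for all
$u\in\mathcal U$, and the values of $\mathcal U$ are dense at a.e.\ point of
$(0,\infty)\times\partial R$. Almost every slab is generic. For a process $w$
on $(0,\infty)\times R$ and a datum $p$ on $\partial R$, consider the
inequalities
\begin{equation}\label{eq:Otto}
\int\!\!\int_R\av{(w-u)^\pm\psi_t+q^\pm(x,w,u)\cdot\nabla\psi}
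+L\int\!\!\int_{\partial R}(p-u)^\pm\psi\ge0,
\end{equation}
for all $u\in\mathcal U$ and all
$0\le\psi\in C_c^\infty((t_0,\infty)\times\overline R)$.

\begin{lem}\label{lem:Otto}
If $R$ is generic and \eqref{eq:Otto} holds, then the functions
$T_\delta^\pm$ associated with $w$ converge weakly-$\star$ as $\delta\to0$,
without extraction. The limits satisfy \eqref{eq:bc} for a.e.\ $(t,y)$.
\end{lem}

\begin{proof}
The space-time field $V=\av{((w-u)^\pm,q^\pm(x,w,u))}$ has nonpositive
divergence in $(t_0,\infty)\times R$, and $\omega_\delta$ increases as
$\delta\downarrow0$. So $\iint\psi\,V\cdot\nabla_{t,x}\omega_\delta$ has a
limit, by monotone convergence. By \eqref{eq:trace}, any two weak traces agree
at $\kappa=u(t,y)$. Testing \eqref{eq:Otto} with $\psi(1-\omega_\delta)$ gives
\eqref{eq:bc} at $\kappa=u(t,y)$. These values of $\kappa$ are dense.
\end{proof}

\subsection{The stationary Dirichlet problem}

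\begin{prop}\label{prop:complete}
For almost every slab $R$ and every measurable $p:\partial R\to[0,1]$, there
is $(R,z)\in\G(S)$ such that \eqref{eq:Otto} holds with $w=z$. In particular,
$\G(S)$ is complete.
\end{prop}

\begin{proof}
Fix a countable family $\mathcal P$ of Lipschitz functions $\R^d\to[0,1]$
that contains the rational constants, is closed under $\vee$, and is dense in
$C(\R^d;[0,1])$ for locally uniform convergence.

\emph{Step 1: an initial-boundary value problem.} Let $P\in\mathcal P$,
$R=R_I$ and $h>0$. Put
\[
w^0=P\one_{\R^d\setminus R},\qquad
w^{n+1}=\one_R\,S_hw^n+P\one_{\R^d\setminus R},
\]
and $w_h(I;t)=S_{t-nh}w^n$ for $nh\le t<(n+1)h$. Since $w^1\ge w^0$, order
preservation gives $w_h(I;t+h)\ge w_h(I;t)$. Also, $w_h$ is nondecreasing in
$P$. It is measurable in $(I,t,x)$, because each $w^n$ depends continuously
on $I$ in $L^1_\loc$.

The function $w_h$ is a trajectory between the times $nh$, and it does not
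jump inside $R$ at those times. Hence it satisfies the Kato inequality in $R$
with every trajectory. It also satisfies it in $R_I\cap R_{I'}$ with every
$w_{h'}(I')$, and both functions vanish there at $t=0$.

Let $u\in\mathcal U$ and let $\psi\ge0$ be a test function supported in
$\{t>t_0\}$. On each time interval $(nh,(n+1)h)$, apply the Kato inequality
for $(w_h-u)^\pm$ with test function $\psi$ on the shrinking set
$\{\dist(x,R)\le L((n+1)h-t)\}$. The lateral boundary terms have the
favourable sign, because $|q^\pm|\le L(w_h-u)^\pm$. Summing over $n$ gives
\begin{multline*}
\int\!\!\int_R\big\{(w_h-u)^\pm\psi_t+q^\pm(x,w_h,u)\cdot\nabla\psi\big\}\\
+\sum_n\int_{\{0<\dist(x,R)<Lh\}}\big[(P-u)^\pm\psi\big](nh,x)\,dx\ge-C_\psi h .
\end{multline*}
As a function of $I=(a,b)$, the sum converges in $L^1_\loc$ to
$L\int\!\int_{\partial R}(P-u)^\pm\psi$. This follows from the continuity of
$u$ in time and the continuity of translations.

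Choose a sequence $h\to0$ along which, for every $P\in\mathcal P$, $w_h$
converges to a process $w(I;t,x,\alpha)$ in the variables $(I,t,x)$. Multiply
the above inequalities by nonnegative test functions of $I$ and pass to the
limit. For a.e.\ $I$, the process $w(I)$ satisfies \eqref{eq:Otto} with
$p=P$. Similarly, we let $h\to0$ and then $h'\to0$ in the inequality between
$w_h(I)$ and $w_{h'}(I')$. For a.e.\ $(I,I')$ we obtain
\begin{equation}\label{eq:II}
\iint\av{|w(I)-w(I')|\psi_t+q(x,w(I),w(I'))\cdot\nabla\psi}\ge0
\end{equation}
for all $0\le\psi\in C_c^\infty([0,\infty)\times(R_I\cap R_{I'}))$.

\emph{Step 2: $w$ does not depend on $\alpha$.} Fix $P$, and let $T_I^\pm$ be
the trace of $w(I)$ given by Lemma \ref{lem:Otto}. For $\kappa\ge P$ we have
$T_I^+(\kappa)\ge0$ and $T_I^-(P)\ge0$. Together with \eqref{eq:alg}, this
gives
\[
T_I(\kappa)\ge T_I^-(\kappa)-T_I^+(\kappa)
\ge\nu\big(f_1(y,\kappa)-f_1(y,P)\big)-T_I(P).
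\]
The case $\kappa\le P$ is symmetric. Thus
\begin{equation}\label{eq:lower}
T_I(t,y,\kappa)\ge\nu\,q_1(y,\kappa,P(y))-T_I(t,y,P(y))\qquad\text{for all }\kappa .
\end{equation}

Let $\phi=\exp\big(-(L+1)t-\sqrt{1+|x'|^2}\big)$, so that
$\phi_t+L|\nabla\phi|\le-\phi$. Put
\[
\Theta(I)=\int\!\!\int_{\partial R_I}\phi\,T_I(t,y,P(y)),
\]
and define $\Theta_\delta(I)$ in the same way with $T^+_\delta+T^-_\delta$ in
place of $T_I$. These functions are bounded and measurable, and
$\Theta_\delta\to\Theta$ a.e.

For a.e.\ pair $(I,I')$ with $\overline I\subset I'$, the boundary of $R_I$
is regular for $w(I')$. Take $\psi=\phi\,\omega_\delta$ in \eqref{eq:II},
where $\omega_\delta$ is the cutoff of $R_I$; this is allowed because $\phi$
decays exponentially. Letting $\delta\to0$ and using \eqref{eq:trace} and
\eqref{eq:lower}, we get
\begin{equation}\label{eq:nested}
\int\!\!\int_{R_I}\phi\av{|w(I)-w(I')|}
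\le\Theta(I)-\int\!\!\int_{\partial R_I}\phi\,\nu\av{q_1(y,w(I'),P)}.
\end{equation}
Write $I'=(a,b)$ and $I=(a+r_1,b-r_2)$, and average over
$(r_1,r_2)\in(0,\delta)^2$. Since $P$ is Lipschitz, the average of the last
integral is $\Theta_\delta(I')+O(\delta)$. Now integrate over $I'$ in a
compact subset of $\{a<b\}$ and let $\delta\to0$. By continuity of
translations in $L^1$, the right-hand side of \eqref{eq:nested} tends to
$\int(\Theta-\Theta)\,dI'=0$. The left-hand side tends to
\[
\int\!\!\int\!\!\int_{R_{I'}}\phi\int_0^1\!\!\int_0^1
|w(I';t,x,\alpha)-w(I';t,x,\alpha')|\,d\alpha\,d\alpha'\,dx\,dt\,dI' .
\]
So $w(I)$ does not depend on $\alpha$ in $R_I$, for a.e.\ $I$.

\emph{Step 3: the limit $t\to\infty$.} By Step 2 the convergence of $w_h$ is
strong. Pass to a further subsequence and fix a generic $R=R_I$ outside a
null set. Then $w_h(I)\to w(I)$ in $L^1_\loc([0,\infty)\times R)$ for all
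$P\in\mathcal P$. Therefore $w(I)$ is nondecreasing in $t$ and in $P$, and it
satisfies the Kato inequality in $R$ with every trajectory, started at any
time.

Let $z_P$ be the monotone limit of $w(I;t)$ as $t\to\infty$. The family
$\mathcal U$ is invariant under forward integer shifts of time. So the shifts
$w(I;\cdot+N)$ satisfy \eqref{eq:Otto} and the Kato inequalities, and
therefore so does $z_P$. In particular $(R,z_P)\in\G(S)$.

\emph{Step 4: general data.} Given $p$, choose $P_j\in\mathcal P$ with
$P_j\to p$ a.e.\ on $\partial R$, and put
\[
z=\lim_{i\to\infty}\ \lim_{j\to\infty}z_{P_i\vee\dots\vee P_j}.
\]
Both limits are monotone, so \eqref{eq:Otto} and the Kato inequalities pass
to the limit. The corresponding limit of the data is $\limsup_jP_j=p$. By
Lemma \ref{lem:Otto}, $z$ takes the boundary value $p$.
\end{proof}

\subsection{Fullness and the correspondence}

\begin{prop}\label{prop:full}
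The germ $\G(S)$ is full.
\end{prop}

\begin{proof}
Fix a rational $\kappa_0\in(0,1)$. Take the meshes of Lemma \ref{lem:mesh}
for the family $\mathcal U$ and the null set of Proposition
\ref{prop:complete}. Let $z^\eta$ be equal, on each slab, to the steady state
given by that proposition for $p\equiv\kappa_0$. It suffices to show that
$z^\eta\to\kappa_0$ in $L^1_\loc$. Let $z$ be a limit process of $z^\eta$.

Let $\kappa\ge\kappa_0$ be rational and $u=S_t\kappa$. Take
$0\le\phi\in C_c^\infty(\R^d)$ and a mollifier $\rho_\eps(t)$ supported in
$(0,\eps)$. In the slab $R_j$, use \eqref{eq:Otto} with the sign $+$ and the
test functions $\rho_\eps\phi\,(x_1-a_j)$ and $\rho_\eps\phi\,(a_{j+1}-x_1)$.
Since $(\kappa_0-u)^+\le|u-\kappa|$, summing over $j$ gives
\[
\Big|\iint\rho_\eps\phi\,q_1^+(x,z^\eta,u)\,dx\,dt\Big|
\le C_{\phi,\eps}\,\eta+L\iint\rho_\eps\phi\,|u-\kappa|\,d\sigma\,dt .
\]
Let $\eta\to0$ and then $\eps\to0$. As $u(t)\to\kappa$ when $t\to0$, we get
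$\av{q_1^+(x,z,\kappa)}=0$ a.e. Lemma \ref{lem:law}, with
$\hat\mu\equiv\kappa_0$, gives $z\le\kappa_0$. The same argument with the
sign $-$ gives $z\ge\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bij}]
By Propositions \ref{prop:complete} and \ref{prop:full}, Theorem \ref{th:wp}
applies to $\G(S)$. The trajectories of $S$ are $\G(S)$-entropy solutions, so
$S=S^{\G(S)}$.

Suppose that $\G(S)\cup\{(\Omega,k)\}$ is an $L^1D$ germ. Then $k$ is a local
solution on $\Omega$. By Theorem \ref{th:wp}(iii) it satisfies the Kato
inequality with every trajectory, so it is a steady state. Thus $\G(S)$ is
maximal.

Finally, if $\G$ is a full and complete $L^1D$ germ, then
$\G\subset\G(S^\G)$ by \eqref{eq:entropy}. Equality holds when $\G$ is
maximal.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{One space dimension}

Let $d=1$. A stationary solution $k$ on an interval has a constant
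\emph{level} $\ell_k=f(x,k(x))$. If $\ell_k=\ell_{\hat k}$, then
$q(x,k,\hat k)=0$. If $\ell_k>\ell_{\hat k}$, then $k\neq\hat k$ a.e., and the
$L^1D$ condition says that $\sign(k-\hat k)$ is nonincreasing. So an $L^1D$
germ is a family of level curves of $f$ in which a curve of higher level may
cross one of lower level only downwards. The elementary solutions of
\cite{AKR} are the curves that are constant on each side of $x=0$.

\begin{theo}\label{th:1d}
If $d=1$, every full maximal $L^1D$ germ is complete. Consequently, the
solvers for $f$ correspond bijectively to the full maximal $L^1D$ germs, and
$f$ has a solver if and only if it has a full $L^1D$ germ.
\end{theo}

\begin{proof}
The last sentence follows from the first, Theorem \ref{th:bij} and Zorn's
lemma. Let $\G$ be full and maximal $L^1D$. Below, $k$ and $\hat k$ denote
members of $\G_0$.

Choose a set $Y$ of full measure with the following properties. Each point of
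$Y$ satisfies \eqref{eq:ND1} and \eqref{eq:dense}, is a Lebesgue point of
every $k$, and satisfies $f(x,k(x))=\ell_k$ for every $k$ defined there.
Whenever $\ell_k>\ell_{\hat k}$, there is a crossing point in
$[-\infty,\infty]\setminus Y$ such that $k>\hat k$ at the points of $Y$ to its
left and $k<\hat k$ at the points of $Y$ to its right. Then
\begin{equation}\label{eq:persist}
x\in Y,\ k(x)<\hat k(x)\quad\Longrightarrow\quad
k<\hat k\ \text{ at all points of $Y$ near $x$.}
\end{equation}
This is clear if the levels differ. If they are equal, \eqref{eq:ND1} and
\eqref{eq:dense} provide a curve of another level between them at $x$.

Fix $a<b$ in $Y$ and boundary data $p_a,p_b$. We construct a solution $z$ on
$(a,b)$ with these boundary values such that $\G\cup\{z\}$ is $L^1D$. By
maximality it belongs to $\G$.

\emph{Step 1: a discrete problem.} For $x<y$ in $Y$, put
\[
\Phi_{x,y}(p,p')=\sup_k\Big\{\ell_k-L\max\big\{(k(x)-p)^+,(p'-k(y))^+\big\}\Big\},
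\]
where $k$ ranges over the curves defined on $[x,y]$. This function is
nondecreasing in $p$, nonincreasing in $p'$, and $L$-Lipschitz in each. If
$\ell_k>\ell_{\hat k}$, then $k(x)>\hat k(x)$ or $k(y)<\hat k(y)$, and the gap
is at least $(\ell_k-\ell_{\hat k})/L$. Hence
\begin{equation}\label{eq:interp}
\Phi_{x,y}(\hat k(x),\hat k(y))=\ell_{\hat k}
\qquad\text{for every $\hat k$ defined on $[x,y]$.}
\end{equation}

Choose a countable set $Z\subset Y\cap[a,b]$ that is dense in $Y\cap[a,b]$ for
the separable metrizable topology generated by $x$ and all the functions $k$.
Let $Z_N\uparrow Z$ be finite sets containing $a$ and $b$; we call their
points nodes. We seek $p^N:Z_N\to[0,1]$, equal to $p_a$ at $a$ and to $p_b$ at
$b$, such that $\Phi_{x,y}(p^N(x),p^N(y))$ has the same value $\ell^N$ for all
consecutive nodes $x<y$. If $y_-<y<y_+$ are consecutive nodes, consider
\[
p(y)\mapsto p(y)-\frac1{2L}\Big(\Phi_{y,y_+}(p(y),p(y_+))
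-\Phi_{y_-,y}(p(y_-),p(y))\Big).
\]
This expression is continuous and nondecreasing in its three arguments. By
\eqref{eq:interp} for $\hat k=0$ and $\hat k=1$, it takes values in $[0,1]$.
Brouwer's theorem gives a fixed point, which is the desired $p^N$. Passing to
a subsequence, $\ell^N\to\ell$.

\emph{Step 2: the limit.} Let $\ell_k\ne\ell$ and let $N$ be large. For
consecutive nodes $x<y$ in the domain of $k$, monotonicity and
\eqref{eq:interp} give
\begin{equation}\label{eq:cross}
\begin{aligned}
\ell_k>\ell,\ p^N(x)\ge k(x)&\ \Longrightarrow\ p^N(y)>k(y),\\
\ell_k<\ell,\ p^N(x)\le k(x)&\ \Longrightarrow\ p^N(y)<k(y).
\end{aligned}
\end{equation}
So $p^N-k$ changes sign at most once. Along a diagonal subsequence, the
positions of the sign changes converge to points $x_k\in[a,b]$.

Let $x\in Y\cap(a,b)$ differ from all the $x_k$, and let $k$ be defined at
$x$, with $\ell_k\ne\ell$. For large $N$, at all nodes in a fixed
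neighbourhood of $x$, the sign of $p^N-k$ equals
$\sign(\ell_k-\ell)\sign(x-x_k)$. Say that $k$ is \emph{below} at $x$ if this
sign is positive, and \emph{above} otherwise. By \eqref{eq:persist}, the value
at $x$ of a curve below is at most that of a curve above. By \eqref{eq:ND1}
and \eqref{eq:dense}, these values together are dense in $[0,1]$. So a unique
number $z(x)$ separates the two classes, and $z$ is measurable.

We claim that $f(x,z(x))=\ell$. Given $\eps>0$, choose $k$ and $\hat k$ with
$k(x)\le z(x)\le\hat k(x)<k(x)+\eps$, such that $k\le p^N\le\hat k$ at the
nodes near $x$ for large $N$. (Take $k=0$ if $z(x)=0$, and $\hat k=1$ if
$z(x)=1$.) Choose $y\in Z$ near $x$ with $\hat k(y)<k(y)+\eps$, and let
$y_\pm$ be its neighbours in $Z_N$. Then, for large $N$,
\[
\ell_k-L\eps\le\Phi_{y_-,y}(k(y_-),\hat k(y))\le\ell^N
\le\Phi_{y,y_+}(\hat k(y),k(y_+))\le\ell_k+L\eps .
\]
Since also $|f(x,z(x))-\ell_k|\le L\eps$, the claim follows. Consequently
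$q(x,z,k)=-|\ell_k-\ell|\sign(x-x_k)$ when $\ell_k\ne\ell$, and $q(x,z,k)=0$
otherwise. In both cases it is nonincreasing, so $\G\cup\{z\}$ is $L^1D$.

\emph{Step 3: boundary values.} Let $k$ be defined at $a$, with $k(a)\ge p_a$.
By \eqref{eq:trace}, $T^+(a,k(a))$ is a limit of averages of
$(\ell_k-\ell)\one_{\{z>k\}}$ to the right of $a$. It is nonnegative if
$\ell_k\ge\ell$. If $\ell_k<\ell$, then $z\le k$ near $a$ by \eqref{eq:cross},
so it is zero. By density and continuity, $T^+(a,\kappa)\ge0$ for all
$\kappa\ge p_a$. The conditions on $T^-$ and the conditions at $b$ are
symmetric.
\end{proof}

\begin{example}
Let $O\subset\R$ be a dense open set of finite measure. Let
$f=K(x)u(1-u)$, with $K=1/2$ on $O$ and $K=1$ elsewhere. Every interval meets
$O$, so every stationary solution has level at most $1/8$. Off $O$, its values
therefore avoid a fixed neighbourhood of $1/2$. No germ is full, and this flux
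has no solver.
\end{example}

\subsection{A merely continuous coefficient in the plane}

Consider
\begin{equation}\label{eq:2d}
u_t+\beta(u)_{x_1}+\big(K(x)\,g(\beta(u))\big)_{x_2}=0,\qquad x\in\R^2 .
\end{equation}
Here $\beta$ and $g$ are smooth on $[0,1]$, $\beta$ increases strictly from
$0$ to $1$, and $g$ is strictly concave with $g(0)=g(1)=0$. Equations of this
form describe horizontal two-phase displacement with gravity in a medium of
permeability $K$. We assume only that $K$ is bounded, uniformly continuous and
nonzero a.e. In general the divergence of the flux is not a measure, so even
Kruzhkov's entropy inequalities have no meaning.

\begin{theo}\label{th:2d}
Equation \eqref{eq:2d} has a solver $S$ with the following property. Let
$K_n$ be smooth functions with bounded derivatives such that $K_n\to K$
uniformly. Then, for every $u_0\in X$, the Kruzhkov solutions with coefficient
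$K_n$ converge to $S_tu_0$ in $L^1_\loc([0,\infty)\times\R^2)$.
\end{theo}

\begin{proof}
\emph{Step 1: the germ.} For $w=\beta(k)$, the stationary equation is a
one-dimensional conservation law with time $x_1$. Given $a\in\R$ and
$w_0\in L^\infty(\R;[0,1])$, let $w_n$ be the Kruzhkov solution of
\[
w_{x_1}+(K_n\,g(w))_{x_2}=0\ \text{ for }x_1>a,\qquad w(a,\cdot)=w_0 .
\]
Since $\beta$ is increasing, $k_n=\beta^{-1}(w_n)$ is a stationary Kruzhkov
solution of \eqref{eq:2d} with coefficient $K_n$. Also $w_n=(W_n)_{x_2}$,
where $W_n$ is the Lipschitz viscosity solution of
\[
W_{x_1}+K_n\,g(W_{x_2})=0,\qquad W(a,x_2)=\int_0^{x_2}w_0 ,
\]
because both are limits of the same viscous approximation.

We use three standard facts on viscosity solutions \cite{CL,Ba}. The
comparison principle holds, and can be localized in cones of dependence.
Viscosity solutions are stable under locally uniform convergence. Lipschitz
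viscosity solutions satisfy the equation a.e.

By comparison, $|W_n-W_m|\le(x_1-a)\|g\|_\infty\|K_n-K_m\|_\infty$. So $W_n$
converges locally uniformly to a viscosity solution $W$ for the coefficient
$K$, and $W$ does not depend on the sequence $K_n$. Any limit process $w$ of
$w_n$ satisfies $\av{w}=W_{x_2}$ and
\[
K\av{g(w)}=-W_{x_1}=K\,g(\av{w})\qquad\text{a.e.}
\]
Strict concavity forces $w_n\to W_{x_2}$ strongly. Thus
$k_n\to k:=\beta^{-1}(W_{x_2})$ in $L^1_\loc$. Let $\G$ consist of $0$, $1$,
and the restrictions of all such $k$ to open sets. The Kato inequalities
between the $k_n$ pass to the limit, so $\G$ is an $L^1D$ germ.

\emph{Step 2: $\G$ is full.} Take a constant datum $w_0=\kappa$, and let
$\varpi$ be a modulus of continuity of $K$. Local comparison with affine
solutions gives
\[
\big|W(a+\eta,x_2)-\kappa x_2+\eta K(a,x_2)g(\kappa)\big|\le C\eta\,\varpi(C\eta).
\]
Since $W_{x_1}=-Kg(w)$, the average of $Kg(w)$ over $a<x_1<a+\eta$ is within
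$C\varpi(C\eta)$ of $K(a,x_2)g(\kappa)$. Also $|W-\kappa x_2|\le C\eta$ in this
slab. Let $w^\eta$ be obtained by restarting from $\kappa$ on each wall of a
mesh of size $\eta$. Then $w^\eta\rightharpoonup\kappa$ and
$Kg(w^\eta)\rightharpoonup Kg(\kappa)$ as $\eta\to0$. By strict concavity
$w^\eta\to\kappa$ strongly, so $\G$ is full.

\emph{Step 3: $\G$ is complete.} Along a diagonal subsequence, for a.e.\ $a$,
we have $k_n(a,\cdot)\to k(a,\cdot)$ in $L^1_\loc$ for every $k\in\G_0$. Fix
such an $a$, for which in addition the line $\{x_1=a\}$ is regular for all
$k\in\G_0$ and \eqref{eq:dense} holds a.e.\ on it. Given $b>a$ and $p$, let
$z\in\G$ be the solution on $R_{(a,b)}$ with $w_0=\beta(p(a,\cdot))$.

We have $q_1^\pm(x,z,\kappa)=(\beta(z)-\beta(\kappa))^\pm\ge0$. So
\eqref{eq:bc} holds on $\{x_1=b\}$. At $x_1=a$, use the Kato inequality between
$w_n$ and $\beta(k_n)$, with its initial term. In the limit it gives, for
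$\psi(x_2)\ge0$ supported in the section of the domain of $k$,
\[
\frac1\delta\int_a^{a+\delta}\!\!\int\psi\,(\beta(z)-\beta(k))^\pm
\le\int_{\{x_1=a\}}\psi\,(\beta(p)-\beta(k))^\pm+C_\psi\delta .
\]
Hence $-T^\pm(y,k(y))\le L(p-k)^\pm(y)$, and \eqref{eq:bc} follows by density.

\emph{Step 4: convergence.} Let $S=S^\G$. The Kruzhkov solution $u_n$ with
coefficient $K_n$ satisfies the Kato inequality with each $k_n$, up to $t=0$.
So every limit process of $u_n$ is a $\G$-entropy process solution, and
Theorem \ref{th:wp}(i) applies.
\end{proof}

\subsection{Conclusions}

For a time-independent flux satisfying \eqref{eq:flux} and \eqref{eq:ND},
admissibility is decided by the steady states alone. A solver exists exactly
when there is a full and complete $L^1D$ germ, and each such germ yields
existence, uniqueness, comparison and a criterion for the convergence of
approximations. In one dimension completeness comes for free. In higher
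dimensions it has to be verified, but this is a stationary problem, as in
Theorem \ref{th:2d}. We do not treat fluxes that depend on time, or fluxes
that are constant in $u$ on an interval for a set of $x$ of positive measure.

\end{document}
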